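\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\He}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\title{\Large A short proof of the logarithmic Sobolev inequality for Gibbs measures on infinite products of Heisenberg groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent\textbf{Abstract}:
{\em Inglis and Papageorgiou showed that a lattice system of Heisenberg-valued spins with a weak quadratic interaction has a unique Gibbs measure, and that this measure satisfies a $q$-logarithmic Sobolev inequality for the sub-gradient. We give a short proof of their theorem. It rests on one Hardy inequality for the single site measures, which is obtained by averaging over balls and needs no information on the sub-Laplacian of the distance.}}

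\tableofcontents

\section{Introduction}

Since the work of Gross \cite{G}, logarithmic Sobolev inequalities have been a basic tool for studying systems with infinitely many components; see \cite{G-Z} for spin systems. When the spins lie in the Heisenberg group $\He$ and only horizontal derivatives are allowed, the usual curvature criterion fails, and even a single spin presents a difficulty. Hebisch and Zegarlinski \cite{H-Z} overcame it for the measures $e^{-\alpha d^p}dx$, where $d$ is the Carnot-Carath\'eodory distance, by means of weighted inequalities called $U$-bounds. Inglis and Papageorgiou \cite{I-P} then proved the $q$-logarithmic Sobolev inequality for a lattice of such spins with an unbounded quadratic interaction. Our purpose is to give a simpler proof of their result, stated below as Theorem \ref{main}.

The proof in \cite{I-P} begins with an upper bound on the sub-Laplacian of $d$, which depends on the explicit form of this function near the centre of $\He$. It then establishes, uniformly in the boundary conditions, a $U$-bound, a spectral gap inequality and a defective logarithmic Sobolev inequality, and combines them by a Rothaus lemma. The passage to infinite volume uses tensorisation over two sublattices, a covariance estimate based on the Herbst argument, and two different sweeping out inequalities. Later work on related models, such as \cite{B-Q-Z-Z}, \cite{I-K-Z} and \cite{Pa}, also builds on $U$-bounds.

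We replace these steps by the following argument.
\begin{itemize}
\item[(1)] We compare the value of a function at $x$ with its values on a small ball lying a little closer to the origin, where the density is much larger. This gives a Hardy inequality with no lower order term (Lemma \ref{hardy}). Only geodesics, invariance of the Lebesgue measure and the volume of balls enter.
\item[(2)] With exponent $q$, the Hardy inequality and the classical Sobolev inequality give the tight single site inequality directly. With exponent $1$, the Hardy inequality gives a pointwise sweeping out inequality which is linear in the gradients.
\item[(3)] We integrate out one spin at a time and count how much gradient is removed at each site. In $\ell^1$ this count gives uniqueness, and in $\ell^q$ it gives the logarithmic Sobolev inequality.
\end{itemize}
Apart from textbook facts, the only result we quote is the Sobolev inequality for the Lebesgue measure on $\He$.

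Several of the ideas have earlier sources. Averaging over nearby points of larger density was used by Gressman \cite{Gr}, at a fixed scale, to prove non-local Poincar\'e inequalities. Here the scale varies with the point and the boundary condition, which produces both the correct weight and the uniformity. The translation argument in the first step of Lemma \ref{hardy} is the standard proof of local Poincar\'e inequalities on groups, and appears in \cite{I-P} too. In (2), the substitution in the Sobolev inequality is that of Rosen \cite{R} and \cite{H-Z}, and bounded perturbations are handled as by Holley and Stroock \cite{H-S}. Estimates with exponent $1$ were developed in this setting by Inglis, Kontis and Zegarlinski \cite{I-K-Z}. Step (3) is an $\ell^q$ version of Zegarlinski's criterion \cite{Ze} (see also the account in \cite{Wu}), which is modelled on Dobrushin's uniqueness theorem \cite{D}. We prove it in full, with bookkeeping like that of the odometer in sandpile models \cite{L-P}.

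\section{Preliminaries on the Heisenberg group}
\label{prelim}

Let $\He$ be $\R^3$ with the product
\[
xy=\left(x_1+y_1,\ x_2+y_2,\ x_3+y_3+\tfrac12(x_1y_2-x_2y_1)\right)
\]
and identity $0$. The \textit{sub-gradient} is $\nabla=(X_1,X_2)$, where $X_1=\partial_{x_1}-\frac12x_2\partial_{x_3}$ and $X_2=\partial_{x_2}+\frac12x_1\partial_{x_3}$ are left invariant. We denote the associated Carnot-Carath\'eodory distance by $d(x,y)$, and put $d(x)=d(0,x)$.

We use the following standard facts (see \cite{B-L-U}, \cite{V-S-C}). The distance is left invariant, and any two points are joined by a horizontal curve of minimal length, called a geodesic. The Lebesgue measure $dx$ is invariant under left and right translations. The ball $B(x,r)$ has volume $\sigma r^4$, for a constant $\sigma>0$.

Let $\W$ be the space of locally integrable functions whose distributional sub-gradient is locally integrable. The usual product and chain rules hold in $\W$. It contains the $C^1$ functions and the locally Lipschitz functions, and $|\nabla d|\le1$ almost everywhere.

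\begin{proposition}
\label{path}
Let $f\in\W$, and let $\gamma:[0,1]\to\He$ be a constant speed geodesic from $0$ to $z$. Then for almost every $x$
\[
|f(xz)-f(x)|\le d(z)\int_0^1|\nabla f|(x\gamma(t))\,dt .
\]
\end{proposition}

\begin{proof}
For smooth $f$, integrate along $t\mapsto x\gamma(t)$, which is horizontal with speed $d(z)$. In general, convolve $f$ on the left with a smooth approximate identity. This operation commutes with $\nabla$, and by right invariance of $dx$ both sides converge in $L^1_{loc}$.
\end{proof}

The result we quote is the following; see \cite[Chapter IV]{V-S-C}.

\begin{theorem}[Sobolev inequality]
\label{sobolev}
For $1\le q<4$ there is a constant $C$ such that $\|v\|_{4q/(4-q)}\le C\|\nabla v\|_q$ whenever $v$ and $\nabla v$ belong to $L^q(dx)$.
\end{theorem}

For a probability measure $\mu$ we write $\Cov_\mu(f,g)=\mu(fg)-\mu f\,\mu g$ and, if $F\ge0$,
\[
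\Ent_\mu F=\mu(F\log F)-\mu F\log\mu F .
\]

\section{The spin system and the main result}

\paragraph{\textit{Lattice and configurations:}}
Fix $N\ge1$, and write $i\sim j$ when $i,j\in\Z^N$ are nearest neighbours. Let $\Omega=\He^{\Z^N}$, and let $\nabla_i$ be the sub-gradient in the $i$th coordinate. A function on $\Omega$ is \textit{local} if it depends on finitely many coordinates.

\paragraph{\textit{Local specification:}}
Fix $p\ge2$, $\alpha>0$ and $\rho\in\R$, and define $q\in(1,2]$ by $\frac1p+\frac1q=1$. For each edge $\{i,j\}$ let $\phi_{ij}$ be a $C^2$ function of $(x_i,x_j)$ with
\[
|\phi_{ij}|\le M,\qquad \|\nabla_i\nabla_j\phi_{ij}\|\le M,
\]
where $M$ is a constant and $\|\cdot\|$ is the operator norm. For $\varepsilon,\theta\in\R$, finite $\Lambda\subset\Z^N$ and $\omega\in\Omega$, let $\E^\omega_\Lambda$ be the probability measure on $\He^\Lambda$ with density proportional to $e^{-U^\omega_\Lambda}$, where
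\begin{equation}
\label{ham}
U^\omega_\Lambda=\alpha\sum_{i\in\Lambda}d^p(x_i)+\sum_{\substack{i\sim j\\ \{i,j\}\cap\Lambda\ne\emptyset}}\Big(\varepsilon\big(d(x_i)+\rho d(x_j)\big)^2+\theta\phi_{ij}(x_i,x_j)\Big)
\end{equation}
and $x_j=\omega_j$ for $j\notin\Lambda$. We regard $\E_\Lambda$ as an operator on functions on $\Omega$, and write $\E_i=\E_{\{i\}}$.

\begin{rem}
The square in \eqref{ham} is not symmetric in $i$ and $j$. One may fix an orientation of each edge, or sum this term over both orientations. In either case, up to terms depending only on $\omega$,
\begin{equation}
\label{ham2}
U^\omega_\Lambda=\sum_{i\in\Lambda}\big(\alpha d^p(x_i)+\beta_id^2(x_i)\big)+\sum_{\substack{i\sim j\\ \{i,j\}\cap\Lambda\ne\emptyset}}\big(Jd(x_i)d(x_j)+\theta\phi_{ij}(x_i,x_j)\big),
\end{equation}
where each edge is counted once, $|\beta_i|\le2N(1+\rho^2)|\varepsilon|$, and $J$ is $2\varepsilon\rho$ or $4\varepsilon\rho$. We use only this form, which also covers the coefficients $\beta_i=2N\varepsilon$ and $J=2\varepsilon\rho$ of \cite[Section 4]{I-P}.
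\end{rem}

\paragraph{\textit{Gibbs measures:}}
A probability measure $\nu$ on $\Omega$ is a \textit{Gibbs measure} if $\nu\E_\Lambda=\nu$ for all finite $\Lambda$. We impose no growth condition on $\nu$. A Borel function $f$ on $\Omega$ is called \textit{differentiable} if, for each $i$, it belongs to $\W$ as a function of the $i$th coordinate, for $\nu$-almost all values of the others. This includes every Borel function, local or not, which is $C^1$ in each coordinate separately.

\begin{theorem}[Inglis and Papageorgiou]
\label{main}
There exist $\varepsilon_0,\theta_0>0$ and $C<\infty$ with the following property. If $\varepsilon\rho\ge0$, $|\varepsilon|<\varepsilon_0$ and $|\theta|<\theta_0$, then there is exactly one Gibbs measure $\nu$, and
\begin{equation}
\label{LS}
\nu\left(|f|^q\log\frac{|f|^q}{\nu|f|^q}\right)\le C\sum_{i\in\Z^N}\nu|\nabla_if|^q
\end{equation}
for every differentiable $f$ for which the right-hand side is finite. Every such $f$ belongs to $L^q(\nu)$.
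\end{theorem}

From now on we assume that $\varepsilon\rho\ge0$, and that $\varepsilon$ and $\theta$ are small enough for
\begin{equation}
\label{small}
J\ge0,\qquad \sup_i|\beta_i|\le\alpha/2,\qquad 2NM|\theta|\le1 .
\end{equation}

\begin{rem}
The proof uses nothing about $\He$ beyond Section \ref{prelim}. It therefore applies to any Carnot group of homogeneous dimension $Q\ge3$, with $Q$ in place of $4$.
\end{rem}

\section{The single site measures}

In this section $C$ denotes a constant depending only on $\alpha$ and $p$, which may change from line to line.

\begin{theorem}
\label{single}
There is a constant $c=c(\alpha,p)$ such that, for each of the measures $\mu=\E_i^\omega$ and every bounded $f\in\W$:
\begin{itemize}
\item[\rm(a)] $\mu(d)\le c$, and $|\Cov_\mu(f,g)|\le c\,\mu|\nabla f|$ for every Borel $g:\He\to\R^2$ with $|g|\le d$;
\item[\rm(b)] $\Ent_\mu|f|^q\le c\,\mu|\nabla f|^q$.
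\end{itemize}
\end{theorem}

Fix $i$ and $\omega$. The unbounded part of the interaction enters only through the number $h=J\sum_{j\sim i}d(\omega_j)\ge0$. Put
\[
V=\alpha d^p+\beta_id^2+hd,\qquad w=\frac{e^{-V}}{\int e^{-V}dx},\qquad m=h+(1+d)^{p-1}.
\]
By \eqref{small}, the density of $\mu$ lies between $e^{-2}w$ and $e^2w$. The weight $m\ge1+d$ measures the slope of $V$, in the following sense. With $\tau=\min(1,2^{-p}\alpha)$,
\begin{align}
m(y)&\le(1+d(x,y))^{p-1}m(x),\label{slow}\\
|V(x)-V(y)|&\le C\,d(x,y)\max(m(x),m(y)),\qquad |\nabla V|\le Cm,\label{upper}\\
V(x)-V(y)&\ge\tau\,m(x)\big(d(x)-d(y)\big)-\alpha\qquad\text{if }d(y)\le d(x).\label{lower}
\end{align}
The first line follows from the triangle inequality, and the second from the mean value theorem. For \eqref{lower}, put $r=d(x)\ge t=d(y)$ and combine $|\beta_i|\le\alpha/2$ with the elementary inequalities
\[
r^2-t^2\le r^p-t^p+1,\qquad r^p-t^p\ge r^{p-1}(r-t)\ge2^{1-p}(1+r)^{p-1}(r-t)-1 .
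\]
We also have $V\ge\frac\alpha2(d^p-1)$, so that $\int e^{-V}dx\le C$. Since $(1+d)^p\le m^q$ and $hd\le h^q+d^p$, it follows that
\begin{equation}
\label{logw}
\log(1/w)\le Cm^q .
\end{equation}

Both parts of Theorem \ref{single} come from the next lemma.

\begin{lemma}[Hardy inequality]
\label{hardy}
There is a ball $D\subset B(0,1)$ such that, for $s\in[1,2]$ and bounded $f\in\W$,
\[
\int|f-\bar f|^sm^sw\,dx\le C\int|\nabla f|^sw\,dx,
\]
where $\bar f$ is the Lebesgue average of $f$ over $D$.
\end{lemma}

\begin{proof}
Let $L>2$ be a number to be chosen, and let $C_L$ denote constants which may also depend on $L$. Put
\[
\lambda=(1+L)^{p-1},\qquad B_x=B\Big(x,\frac L{m(x)}\Big),\qquad D=B\Big(0,\frac1{\lambda m(0)}\Big),
\]
all balls being closed. Since $m\ge1$, \eqref{slow} and \eqref{upper} show that
\begin{equation}
\label{near}
\lambda^{-1}\le\frac{m(y)}{m(x)}\le\lambda\quad\text{and}\quad w(x)\le C_Lw(y)\qquad\text{for }y\in B_x .
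\end{equation}
Write $u=f-\bar f$, let $I=\int|u|^sm^sw\,dx<\infty$, and define
\[
T(x)=m(x)^{s+4}w(x)\int_{B_x}|f(x)-f(y)|^sdy .
\]

\textit{Step 1: the integral of $T$.} Substitute $y=xz$, so that $y\in B_x$ means $d(z)m(x)\le L$. Fix $z$ and a constant speed geodesic $\gamma$ from $0$ to $z$. If $d(z)m(x)\le L$, then $\xi=x\gamma(t)$ lies in $B_x$, and \eqref{near} gives
\[
d(z)^sm(x)^{s+4}w(x)\le C_L\,m(\xi)^4w(\xi),\qquad d(z)m(\xi)\le L\lambda .
\]
Apply Proposition \ref{path} and Jensen's inequality, and for each $t$ change the variable from $x$ to $\xi$. This yields
\[
\int_{\{d(z)m(x)\le L\}}|f(x)-f(xz)|^sm(x)^{s+4}w(x)\,dx\le C_L\int_{\{d(z)m(\xi)\le L\lambda\}}|\nabla f(\xi)|^sm(\xi)^4w(\xi)\,d\xi .
\]
Now integrate in $z$. For fixed $\xi$, the set of $z$ allowed on the right has volume $\sigma(L\lambda)^4m(\xi)^{-4}$. Hence
\begin{equation}
\label{T}
\int T\,dx\le C_L\int|\nabla f|^sw\,dx .
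\end{equation}

\textit{Step 2: points with $d(x)m(x)\le L-1$.} Here $0\in B_x$, so $m(0)\le m(x)\le\lambda m(0)$. The radius of $D$ therefore lies between $1/(\lambda m(x))$ and $1/m(x)$. In particular $D\subset B_x$, and Jensen's inequality on $D$ gives
\begin{equation}
\label{inner}
|u(x)|^sm(x)^sw(x)\le C_LT(x).
\end{equation}

\textit{Step 3: points with $d(x)m(x)>L-1$.} Follow a geodesic from $x$ towards $0$ for a distance $(L-1)/m(x)$, and consider the ball of radius $1/m(x)$ about the point reached. It is contained in $B_x$ and has volume $\sigma m(x)^{-4}$. Each of its points $y$ satisfies $d(y)\le d(x)-(L-2)/m(x)$, so $w(x)\le Ce^{-\tau L}w(y)$ by \eqref{lower}. Averaging $|u(x)|^s\le2|f(x)-f(y)|^s+2|u(y)|^s$ over this ball, we obtain
\begin{equation}
\label{outer}
|u(x)|^sm(x)^sw(x)\le CT(x)+Ce^{-\tau L}m(x)^{s+4}\int_{B_x}|u(y)|^sw(y)\,dy .
\end{equation}

Finally, integrate \eqref{inner} and \eqref{outer} in $x$. For fixed $y$, by \eqref{near}, the points $x$ with $y\in B_x$ satisfy $m(x)\le\lambda m(y)$ and lie in $B(y,L\lambda/m(y))$. Thus
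\[
I\le C_L\int T\,dx+Ce^{-\tau L}\lambda^6(L\lambda)^4\,I .
\]
Since $\lambda$ grows polynomially in $L$, we can choose $L=L(\alpha,p)$ so that the last term is at most $I/2$. The lemma follows from \eqref{T}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{single}]
(a) Lemma \ref{hardy} with $s=1$ gives
\[
\mu\big(|f-\bar f|(1+d)\big)\le C\mu|\nabla f| .
\]
Taking $f=\min(d,k)$, for which $0\le\bar f\le1$, and letting $k\to\infty$, we get $\mu(d)\le C$. If $|g|\le d$, then $|g-\mu g|\le C(1+d)$, and so
\[
|\Cov_\mu(f,g)|=\big|\mu\big((f-\bar f)(g-\mu g)\big)\big|\le C\mu|\nabla f| .
\]

(b) We may assume that $f\ge0$, that $f$ is not almost everywhere zero, and that $\mu|\nabla f|^q<\infty$. Put $u=f-\bar f$ and $v=|u|w^{1/q}$. By homogeneity we may normalise $f$ so that $\bar f+\|v\|_q=1$. Then
\[
\|v\|_q\le1,\qquad |f-1|\le|u|+\|v\|_q,\qquad f\le1+u .
\]
The function $\Psi(t)=t^q\log t^q-t^q+1$ is non-negative, and
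\[
\mu\Psi(f)-\Ent_\mu f^q=\Psi\big((\mu f^q)^{1/q}\big)\ge0 .
\]
Since $\Psi$ vanishes to second order at $1$ and $q\le2$, we have $\Psi(f)\le C|f-1|^q$ where $f\le3$. Where $f>3$ we have $u>2$ and $f\le2u$, so $\Psi(f)\le Cu^q\log u$. Moreover $\log_+|u|\le\log_+v+Cm^q$ by \eqref{logw}. Therefore
\begin{equation}
\label{ent}
\Ent_\mu f^q\le C\int|u|^q(1+\log_+|u|)\,w\,dx\le C\int v^q\log_+v\,dx+C\int|u|^qm^qw\,dx .
\end{equation}
By the bound $\log_+v\le Cv^{q^2/4}$, H\"older's inequality and Theorem \ref{sobolev},
\[
\int v^q\log_+v\,dx\le C\|v\|_{4q/(4-q)}^q\|v\|_q^{q^2/4}\le C\|\nabla v\|_q^q .
\]
By \eqref{upper}, $|\nabla v|\le(|\nabla f|+Cm|u|)w^{1/q}$. So the right-hand side of \eqref{ent} is at most $C\int(|\nabla f|^q+|u|^qm^q)w\,dx$, and Lemma \ref{hardy} with $s=q$ bounds this by $C\mu|\nabla f|^q$.
\end{proof}

\section{The inequality for the Gibbs measure}

Let $c$ be the constant of Theorem \ref{single}, and put
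\[
\kappa=c\,(J+M|\theta|).
\]
For small $\varepsilon_0$ and $\theta_0$ we have both \eqref{small} and $2N\kappa\le\frac12$. Theorem \ref{main}, with $C=2^qc$, is therefore contained in the following statement.

\begin{theorem}
\label{gibbs}
Suppose that \eqref{small} holds and $2N\kappa<1$. Then the conclusions of Theorem \ref{main} hold with $C=c\,(1-2N\kappa)^{-q}$.
\end{theorem}

\subsection{Lemmata}

Let $\nu$ be any Gibbs measure. Let $\D$ be the class of bounded differentiable functions $F$ such that $\nu|\nabla_iF|<\infty$ for every $i$.

\begin{lemma}
\label{sweep}
If $F\in\D$, then $\E_jF\in\D$ and $\nabla_j\E_jF=0$. For $i\ne j$ we have, $\nu$-almost everywhere,
\begin{equation}
\label{sweepineq}
|\nabla_i\E_jF|\le\E_j|\nabla_iF|+\kappa\Ind_{\{i\sim j\}}\E_j|\nabla_jF| .
\end{equation}
\end{lemma}

\begin{proof}
The function $\E_jF$ does not depend on the $j$th spin. For $i\ne j$, denote the spins at $i$ and $j$ by $x$ and $y$, freeze the others, and let $\pi(x,y)\,dy$ be the measure $\E_j$. If $i\not\sim j$, then $\pi$ does not depend on $x$, and we set $g=0$. If $i\sim j$, then, apart from its normalisation, $\pi$ depends on $x$ only through the factor $e^{-\psi}$, where
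\[
\psi(x,y)=Jd(x)d(y)+\theta\big(\phi_{ij}(x,y)-\phi_{ij}(x,0)\big),
\]
and we set $g=\nabla_x\psi$. Integrating $\nabla_i\nabla_j\phi_{ij}$ along a geodesic from $0$ to $y$, we find that $|g|\le(J+M|\theta|)\,d(y)$. In both cases $\nabla_x\pi=-(g-\E_jg)\pi$, and hence
\begin{equation}
\label{derivative}
\nabla_i\E_jF=\E_j\nabla_iF-\Cov_{\E_j}(F,g).
\end{equation}
Theorem \ref{single}(a) now gives \eqref{sweepineq}, and integrating \eqref{sweepineq} shows that $\nu|\nabla_i\E_jF|<\infty$.

To justify \eqref{derivative} in the distributional sense, integrate against a test function of $x$ and use Fubini's theorem. This is allowed for $\nu$-almost all values of the frozen spins. Indeed, $F(\cdot,y)\in\W$ for almost every $y$, because $\nu\E_{\{i,j\}}=\nu$. The function $F$ is bounded, and $\pi$ is at most a constant times $e^{-\alpha d^p(y)/2}$, locally uniformly in $x$. Finally, $\E_j|\nabla_iF|$ is locally integrable in $x$, because $\nu\E_i\E_j|\nabla_iF|<\infty$ and $\E_i$ has a positive continuous density.
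\end{proof}

Fix a sequence of sites $j_0,j_1,\dots$ in which every site occurs infinitely often. Given $F$, define
\[
F_0=F,\qquad F_{n+1}=\E_{j_n}F_n .
\]
By Lemma \ref{sweep}, step $n$ removes the gradient at $j_n$ and passes at most a fraction $\kappa$ of it to each neighbour. The next lemma controls the total amount removed.

\begin{lemma}
\label{count}
Let $a^n=(a^n_i)_{i\in\Z^N}$, $n\ge0$, be non-negative vectors such that
\begin{equation}
\label{rec}
a^{n+1}_{j_n}=0,\qquad a^{n+1}_i\le a^n_i+\kappa\Ind_{\{i\sim j_n\}}a^n_{j_n}\quad(i\ne j_n).
\end{equation}
If $a^0\in\ell^s$ with $1\le s<\infty$, then
\[
\sum_{n\ge0}(a^n_{j_n})^s\le(1-2N\kappa)^{-s}\|a^0\|_{\ell^s}^s .
\]
If $a^0\in\ell^1$, then also $\|a^n\|_{\ell^1}\to0$.
\end{lemma}

\begin{proof}
Replacing the inequality in \eqref{rec} by equality can only increase the vectors, so we assume equality. Fix $k$, and let $t_i=\sum_{n<k:\,j_n=i}a^n_i$ be the amount removed at $i$ before time $k$. Then
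\[
0\le a^k_i=a^0_i-t_i+\kappa\sum_{j\sim i}t_j .
\]
The vector $t$ has finite support, and we deduce that $\|t\|_{\ell^s}\le\|a^0\|_{\ell^s}+2N\kappa\|t\|_{\ell^s}$. Since $\sum_{n<k}(a^n_{j_n})^s\le\|t\|_{\ell^s}^s$, the first claim follows.

For the second, note that $a^k_i\le a^n_i$, where $n$ is the first time $n\ge k$ with $j_n=i$. Thus $\|a^k\|_{\ell^1}\le\sum_{n\ge k}a^n_{j_n}$, which is the tail of a convergent series.
\end{proof}

\begin{lemma}
\label{unique}
There is exactly one Gibbs measure $\nu$, and $F_n\to\nu F$ in $L^1(\nu)$ for every $F\in L^1(\nu)$.
\end{lemma}

\begin{proof}
Let $\mathbf 0$ be the configuration with all spins equal to $0$. By Theorem \ref{single}(a), the integral of $d(x_i)$ is at most $c$ under each $\E^{\mathbf 0}_\Lambda$, and under every Gibbs measure. In particular the measures $\E^{\mathbf 0}_\Lambda$ are tight. As the operators $\E_\Lambda$ preserve bounded continuous local functions, any limit point as $\Lambda\uparrow\Z^N$ is a Gibbs measure.

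Let $\nu$ be any Gibbs measure, and let $F$ be bounded, local and Lipschitz. By Lemma \ref{sweep}, the numbers $a^n_i=\|\nabla_iF_n\|_{L^\infty(\nu)}$ satisfy \eqref{rec}, and $a^0\in\ell^1$. Each $F_n$ is local and continuous, and the finite dimensional marginals of $\nu$ have the same null sets as the Lebesgue measure. Proposition \ref{path} therefore gives $|F_n(\omega)-F_n(\mathbf 0)|\le\sum_ia^n_i\,d(\omega_i)$, and by Lemma \ref{count}
\[
\nu|F_n-F_n(\mathbf 0)|\le c\,\|a^n\|_{\ell^1}\to0 .
\]
Since $\nu F_n=\nu F$, we conclude that $\nu F=\lim_nF_n(\mathbf 0)$ and that $F_n\to\nu F$ in $L^1(\nu)$. The limit of $F_n(\mathbf 0)$ does not involve $\nu$, so $\nu$ is unique. The convergence extends to all $F\in L^1(\nu)$ by density, because each $\E_j$ is a contraction of $L^1(\nu)$.
\end{proof}

\subsection{Proof of Theorem \ref{gibbs}}

\begin{proof}
Existence and uniqueness were shown in Lemma \ref{unique}. Let $f$ be differentiable with $\sum_i\nu|\nabla_if|^q<\infty$, and suppose first that $1/k\le f\le k$ for some $k$. Put $F=f^q\in\D$ and
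\[
a^n_i=\big\|\nabla_iF_n^{1/q}\big\|_{L^q(\nu)}=\frac1q\big\|F_n^{-1/p}\nabla_iF_n\big\|_{L^q(\nu)} .
\]
For any sites $j$ and $l$, H\"older's inequality gives
\[
(\E_jF_n)^{-1/p}\,\E_j|\nabla_lF_n|\le\Big(\E_j\big|F_n^{-1/p}\nabla_lF_n\big|^q\Big)^{1/q},
\]
and the right-hand side has norm $qa^n_l$ in $L^q(\nu)$. Apply \eqref{sweepineq} to $F_n$ with $j=j_n$, divide by $qF_{n+1}^{1/p}$ and take $L^q(\nu)$ norms. This shows that the vectors $a^n$ satisfy \eqref{rec}.

By Theorem \ref{single}(b), the entropy lost at step $n$ is
\[
\Ent_\nu F_n-\Ent_\nu F_{n+1}=\nu\big(\Ent_{\E_{j_n}}F_n\big)\le c\,(a^n_{j_n})^q .
\]
The functions $F_n$ are uniformly bounded, so $\Ent_\nu F_n\to0$ by Lemma \ref{unique}. Summing over $n$ and using Lemma \ref{count} with $s=q$, we arrive at
\[
\Ent_\nu f^q\le c\sum_{n\ge0}(a^n_{j_n})^q\le\frac{c}{(1-2N\kappa)^q}\sum_i\nu|\nabla_if|^q .
\]

For general $f$, apply this to $f^{(k)}=\min(\max(|f|,1/k),k)$, which satisfies $|\nabla_if^{(k)}|\le|\nabla_if|$. The entropies of $G_k=(f^{(k)})^q$ are then bounded by the right-hand side of \eqref{LS}. If $\nu|f|^q$ were infinite, the probability densities $G_k/\nu G_k$ would tend to $0$ pointwise. They would also have bounded entropy and so be uniformly integrable, which is impossible. Hence $f\in L^q(\nu)$ and $\nu G_k\to\nu|f|^q$, and \eqref{LS} follows from Fatou's lemma.
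\end{proof}

\end{document}
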